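# Multi-component nonlocal Klein-Gordon systems and the sharp rapidity gap for nonsingular kink collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nonlocal Klein-Gordon equation of Jia and Lou is extended to integrable systems with any number of components, carrying $\mathcal{PT}$ nonlocality, space-time exchange nonlocality or both. Their $N$-kink solutions are constructed and the singularities are determined exactly. If the rapidities differ pairwise by at least an explicit constant, the solution is smooth for every number, charge sequence and position of the kinks. The constant is optimal. For the Jia-Lou equation it equals $\pi/\sqrt3$.

---

Nonlocal integrable systems have been studied intensively since Ablowitz and Musslimani [1] found the nonlocal nonlinear Schrödinger equation $iA_t=A_{xx}\pm2A^2A^*(-x,t)$. They arise from discrete symmetries of coupled local systems [2, 3], and solitons are known for many of them, including the reverse space-time sine-Gordon equation [4]. These solitons often blow up, so a solution formula alone does not show that smooth solutions exist.

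Jia and Lou [5] added the exchange $\hat E_{x,t}\{x,t\}=\{t,x\}$ to the list of nonlocalities. With $\mathcal G=\{1,\hat P\hat T,\hat E_{x,t},\hat P\hat T\hat E_{x,t}\}$, they reduced a Klein-Gordon (KG) system of Fordy and Gibbons [6] to
$$p_{xt}=\tfrac12e^{2(p+q)}-\tfrac{\epsilon}{2}e^{-(p+q)}\left[\cos(3p-3q)-\sin(3p-3q)\right],\qquad q=\hat gp,\quad \hat g\in\mathcal G. \tag{1}$$
Here $\epsilon=-1$ is their principal equation and $\epsilon=1$ is their variant A. They gave Lax pairs and one kink, and left the multisoliton solutions open. Exchange reductions of the complex sine-Gordon system have since been derived from four-dimensional Chern-Simons theory [7].

For the local Toda equations behind eq. (1), the real forms [8, 9] and the complex multisoliton formulas [10, 11] are classical. Singular parameter regions have been examined for particular solutions [12]. We know of no exact criterion for the collision of arbitrarily many kinks and antikinks, even in the local system. In this paper we extend eq. (1) to $m$ components, give such a criterion, and deduce from it a sharp condition that does not depend on the number of kinks.

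To construct the systems, fix $m\ge1$ and put $n=2m+1$, $\gamma=\pi/n$ and $\omega=e^{2i\gamma}$. The periodic Toda equations
$$w_{j,xt}=E_j-E_{j+1},\qquad E_j=e^{w_j-w_{j-1}},\qquad j\in\mathbb Z_n, \tag{2}$$
follow from the compatibility of the $n\times n$ Lax pair
$$\varphi_{j,x}=w_{j,x}\varphi_j+\lambda\varphi_{j+1},\qquad \varphi_{j,t}=\lambda^{-1}E_j\varphi_{j-1}. \tag{3}$$
For real $u_j,v_j$ and $\epsilon=\pm1$, set
$$w_j=u_j+iv_j,\quad w_{1-j}=-\bar w_j\quad(1\le j\le m),\qquad e^{w_{m+1}}=\epsilon\, e^{-2i(v_1+\dots+v_m)}. \tag{4}$$
Then $E_{2-j}=\bar E_j$, and the equations (2) with $1\le j\le m$ imply the others. Substituting $u_j=p_j+q_j$ and $v_j=p_j-q_j$ gives the nonlocal KG system
$$p_{j,xt}=\tfrac12(\mathrm{Re}+\mathrm{Im})(E_j-E_{j+1}),\qquad q_j=\hat gp_j,\qquad 1\le j\le m, \tag{5}$$
for $m$ unconstrained real fields.

The operator $\hat g$ commutes with $\partial_x\partial_t$ and sends $w_j$ to $\bar w_j$. Applying it to eq. (5) therefore gives the same equation for $q_j$ with $\mathrm{Re}-\mathrm{Im}$. So eq. (5) is equivalent to eqs. (2) and (4) together with $\hat gw_j=\bar w_j$, and (3) is its Lax pair. For $m=1$ we have $E_1=e^{2u}$ and $E_2=\epsilon e^{-u-3iv}$, and eq. (5) is eq. (1).

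We now turn to the solutions. Take distinct nonzero real numbers $k_a=\sigma_ae^{\theta_a}$ and real phases $\delta_a$, for $1\le a\le N$. The sign $\sigma_a=\pm1$ is the charge (kink or antikink). The number $\theta_a$ is the rapidity: the velocity in the coordinates $X=x+t$, $T=t-x$ is $\tanh\theta_a$. Define
$$\eta_a=2\sin\gamma\,(k_ax+k_a^{-1}t)+\delta_a,\qquad A_{ab}=\frac{(k_a-k_b)^2}{k_a^2-2k_ak_b\cos2\gamma+k_b^2},$$
$$\tau_j=\sum_{I\subset\{1,\dots,N\}}\omega^{j|I|}\prod_{a\in I}e^{\eta_a}\prod_{a\in I,\ b\notin I}A_{ab}^{-1/2}. \tag{6}$$
With $e_a=e^{\eta_a}\prod_{b\ne a}A_{ab}^{-1/2}$, the $I$-th term is $\omega^{j|I|}\prod_{a\in I}e_a\prod_{a<b\in I}A_{ab}$. This is the known $N$-soliton formula [10], which satisfies
$$\tau_j\tau_{j,xt}-\tau_{j,x}\tau_{j,t}=\tau_j^2-\tau_{j+1}\tau_{j-1}. \tag{7}$$
Put $\alpha_a=k_ae^{i\gamma}$ and $\beta_a=\bar\alpha_a$. Cauchy's determinant formula gives
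$$\tau_j=\det(1+\omega^jK),\qquad K_{ab}=e_a\frac{\alpha_a-\beta_a}{\alpha_a-\beta_b}.$$
By eq. (6), $K$ is invertible and its spectrum is closed under conjugation. The replacement $I\to I^c$ shows that $\eta\to-\eta$ inverts the eigenvalues.

The matrix $K$ is a form of Ruijsenaars' soliton-antisoliton Lax matrix, whose spectrum is studied in [13]. We claim no novelty for the sector bound (i) below. What we need is the case of equality. Let
$$h(y)=\frac{y}{1-2y\cos\gamma+y^2},\qquad H_\mu(z)=\sum_a\mu_ah(z/k_a),\qquad D(z)=\prod_a(z-\beta_a).$$
Call $\mu\in[0,\infty)^N$ *admissible* if $\mu\neq0$ and $H_\mu\ge0$ on the real line.

**Theorem 1.** *(i) Every eigenvalue $\Lambda$ of $K$ satisfies $|\arg\Lambda|\le\gamma$. Hence $\tau_0,\dots,\tau_{m-1}$ never vanish, and $\tau_m=0$ exactly when $e^{i\gamma}$ is an eigenvalue.*

*(ii) $\tau_m$ vanishes at $\eta\in\mathbb R^N$ if and only if there are an admissible $\mu$ and a complex polynomial $P$ of degree less than $N$ such that*
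$$|P(z)|^2=H_\mu(z)|D(z)|^2\quad(z\in\mathbb R),\qquad |P(\beta_a)|=e^{\eta_a}|P(\alpha_a)|\quad(1\le a\le N). \tag{8}$$

*Proof.* For $\psi\in\mathbb C^N$ write $R(z)=\sum_b\psi_b/(z-\beta_b)=P(z)/D(z)$. The equation $K\psi=\Lambda\psi$ reads
$$e_a(\alpha_a-\beta_a)R(\alpha_a)=\Lambda\psi_a. \tag{9}$$
The function $R(z)\overline{R(\bar z)}$ vanishes at infinity. Its residue at $\alpha_a$ is $R(\alpha_a)\bar\psi_a$, and its residue at $\beta_a$ is the conjugate. For an eigenvector, put $\mu_a=|\psi_a|^2/(e_ak_a^2)$ and $\phi=\arg\Lambda$. Partial fractions give, for real $z$,
$$|R(z)|^2=\frac{|\Lambda|}{\sin\gamma}\sum_a\mu_a\frac{(z/k_a)\sin\phi+\sin(\gamma-\phi)}{1-2(z/k_a)\cos\gamma+(z/k_a)^2}. \tag{10}$$
Setting $z=0$ gives $\sin(\gamma-\phi)\ge0$. The eigenvalue $\bar\Lambda$ gives $\sin(\gamma+\phi)\ge0$, so $|\phi|\le\gamma$. Since $\omega^m=-e^{-i\gamma}$, part (i) follows.

If $\Lambda=e^{i\gamma}$, eq. (10) is the first condition in (8). We also have $\psi_a=P(\beta_a)/D'(\beta_a)$ and $A_{ab}^{1/2}=|\beta_a-\beta_b|/|\alpha_a-\beta_b|$. So the second condition in (8) says precisely that the two sides of eq. (9) have equal modulus.

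Conversely, assume (8), and let $\psi\ne0$ be the vector of residues of $P/D$. Taking residues at $\alpha_a$ in $R(z)\overline{R(\bar z)}=H_\mu(z)$ gives
$$(\alpha_a-\beta_a)R(\alpha_a)\bar\psi_a=\mu_ak_a^2e^{i\gamma}. \tag{11}$$
For $\Lambda=e^{i\gamma}$, the two sides of eq. (9) have equal modulus, and by eq. (11) they have equal argument when they are nonzero. Thus $e^{i\gamma}$ is an eigenvalue. ∎

If $\mu$ is admissible with all $\mu_a>0$, the nonnegative polynomial $H_\mu|D|^2$ can be written as $|P|^2$. Eq. (11) shows that $P(\alpha_a)P(\beta_a)\neq0$. The phases $\delta_a=\ln|P(\beta_a)/P(\alpha_a)|$ then give $\tau_m(0,0)=0$. Consequently, *$\tau_m$ has no zeros for all phases and all subcollections of the kinks if and only if there is no admissible $\mu$.*

Since $h(y)=h(1/y)=y+2y^2\cos\gamma+O(y^3)$, every admissible $\mu$ satisfies
$$\sum_a\mu_ak_a=\sum_a\mu_a/k_a=0. \tag{12}$$
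Moreover, $H_\mu$ then has zeros of order exactly two at $0$ and $\infty$.

To impose the nonlocal constraint we must fix the logarithms. On the sector $|\arg\Lambda|\le\gamma$ with $e^{i\gamma}$ removed, let $\ell_j(\Lambda)$ be the continuous branch of $\log(1+\omega^j\Lambda)$ with $\mathrm{Im}\,\ell_j(1)=j\gamma$, for $0\le j\le m$. Summing over the eigenvalues of $K$ with multiplicity, define
$$w_j=\sum_\Lambda\left[\ell_j(\Lambda)-\ell_{j-1}(\Lambda)-i\gamma\right],\qquad p_j=\tfrac12(\mathrm{Re}\,w_j+\mathrm{Im}\,w_j). \tag{13}$$

**Theorem 2.** *Suppose that a permutation $a\mapsto a^*$ satisfies $A_{a^*b^*}=A_{ab}$ and $\hat g\eta_a=-\eta_{a^*}$. Then (13) is a real-analytic solution of eq. (5), with $\epsilon=(-1)^N$, on the set $\tau_m\ne0$. At a zero of $\tau_m$ it blows up, with $p_m+q_m\to-\infty$.*

*Proof.* The function $w_j$ is continuous, and $e^{w_j}=c\,\tau_j/\tau_{j-1}$ with $c=e^{-iN\gamma}$. So $w_j$ is analytic. Since $\bar\tau_j=\tau_{-j}$ and $c^n=(-1)^N$, the extension (4) satisfies the same formula for $e^{w_j}$ for every $j\in\mathbb Z_n$. Eq. (7) then gives eq. (2).

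By hypothesis, $\hat g$ maps the spectrum by $\Lambda\mapsto1/\bar\Lambda$. The identity
$$\ell_j(1/\bar\Lambda)=2ij\gamma-\overline{\log\Lambda}+\overline{\ell_j(\Lambda)}$$
holds modulo $2\pi i$ and holds at $\Lambda=1$, so it holds throughout. It conjugates each bracket in (13), and hence $\hat gw_j=\bar w_j$. Finally, $p_m+q_m=\ln|\tau_m/\tau_{m-1}|$. ∎

The four elements of $\mathcal G$ give the following cases.

*Case 1.* For $\hat g=1$ the system is local and $v_j=0$, so it has no kinks of this kind.

*Case 2.* For $\hat g=\hat P\hat T$, take arbitrary $k_a$ and $\delta_a=0$. The choice $m=N=1$ is the kink of [5].

*Case 3.* For $\hat g=\hat E_{x,t}$, take $k_{a^*}=-1/k_a$ and $\delta_{a^*}=-\delta_a$. Kinks pair with antikinks of opposite velocity, so $N$ is even and $\epsilon=1$. The sign $\epsilon=-1$ is in fact prohibited. On the line $x=t$ all $v_j$ vanish, so $E_1>0>E_{m+1}$, and no solution can approach a constant solution along that line.

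*Case 4.* For $\hat g=\hat P\hat T\hat E_{x,t}$, take $k_{a^*}=1/k_a$ and $\delta_{a^*}=-\delta_a$. Kinks pair with kinks of the same charge and opposite velocity, and one static kink may be added.

Theorem 1 has two immediate consequences. In both we assume $\theta_1<\dots<\theta_N$.

A). *If the sequence $\sigma_1,\dots,\sigma_N$ changes sign at most once, the solution is smooth on $\mathbb R^2$ for all phases.* Indeed, eq. (12) gives $\sum_a\mu_a\sigma_a\sinh(\theta_a-\theta)=0$ for every $\theta$. For a suitable $\theta$, all the numbers $\sigma_a\sinh(\theta_a-\theta)$ have the same strict sign, so no admissible $\mu$ exists. This gives smooth solutions for every $N$ in Cases 2 and 4, and for every even $N$ in Case 3.

B). *Three kinks have singular phases if and only if their charges alternate and*
$$\Pi:=(k_1+k_2+k_3)(k_1^{-1}+k_2^{-1}+k_3^{-1})\le(1+2\cos\gamma)^2.$$
Here eq. (12) forces $\mu_a\propto k_a(k_b^2-k_c^2)$, with $(a,b,c)$ cyclic. These numbers have one sign exactly when the charges alternate. In terms of the elementary symmetric functions $s_i$ of the $k_a$,
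$$H_\mu|D|^2\propto z^2\left[2s_2z^2\cos\gamma-\big(s_1s_2+(4\cos^2\gamma-1)s_3\big)z+2s_1s_3\cos\gamma\right].$$
The discriminant of the bracket is $s_3^2[\Pi-(2\cos\gamma+1)^2][\Pi-(2\cos\gamma-1)^2]$. Its last factor is positive, because $\Pi-1=(k_1+k_2)(k_2+k_3)(k_1+k_3)/s_3>0$ for alternating charges. Since $H_\mu>0$ for small $z\neq0$, the claim follows.

For example, take $m=1$, $k=\big(\frac{3-\sqrt5}2,-1,\frac{3+\sqrt5}2\big)$ and $\delta=0$. Then $\Pi=4$, and eq. (6) gives $\tau_1(0,0)=1+2\omega+2\omega^2+\omega^3=0$.

The main result covers arbitrary charges. Define
$$F(L)=\sum_{l\in\mathbb Z}\frac1{2\cos\gamma+2(-1)^l\cosh lL},\qquad L>0. \tag{14}$$

**Theorem 3.** *The function $F$ has a unique zero $L_n$, and $L_3=\pi/\sqrt3$.*

*(i) If $|\theta_a-\theta_b|\ge L_n$ for all $a\ne b$, then $\tau_m$ has no zeros, whatever the number, charges and phases of the kinks. The solutions in Cases 2–4 are then real-analytic on $\mathbb R^2$.*

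*(ii) For every $L<L_n$ and every sufficiently large $N$, there is $L_*\in[L,L_n)$ such that the solution with*
$$k_a=(-1)^ae^{(a-\frac{N+1}2)L_*},\qquad\delta_a=0 \tag{15}$$
*blows up at the origin. This solution belongs to Case 2. It also belongs to Case 3 if $N$ is even, and to Case 4 if $N$ is odd.*

*Proof.* *Step 1: the constant.* For $\sigma=\pm1$ we have $h(\sigma e^\theta)=\sigma U(\theta)+V(\theta)$, where
$$U=\frac{\cosh\theta}{\cosh2\theta-\cos2\gamma},\qquad V=\frac{\cos\gamma}{\cosh2\theta-\cos2\gamma}.$$
Therefore
$$F(L)=\sum_l(-1)^lU(lL)-\sum_lV(lL). \tag{16}$$
The standard integral $\int_{\mathbb R} e^{-i\xi\theta}(2\cosh\theta+2\cos\chi)^{-1}d\theta=\pi\sinh\chi\xi/(\sin\chi\sinh\pi\xi)$, for $0<\chi<\pi$, gives the Fourier transforms
$$\hat U(\xi)=\frac{\pi}{2\sin\gamma}\frac{\cosh(\frac\pi2-\gamma)\xi}{\cosh\frac\pi2\xi},\qquad \hat V(\xi)=\frac{\pi}{2\sin\gamma}\frac{\sinh(\frac\pi2-\gamma)\xi}{\sinh\frac\pi2\xi}. \tag{17}$$
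The quotient of hyperbolic cosines is the product over $l\ge0$ of
$$\frac{(2l+1)^2+(1-2\gamma/\pi)^2\xi^2}{(2l+1)^2+\xi^2}.$$
Each factor is completely monotone in $\xi^2$. By Bernstein's theorem, $\hat U$ is a positive mixture of Gaussians, with no constant part because it decays. Hence
$$U(\theta)=\int_0^\infty e^{-s\theta^2}d\rho(s) \tag{18}$$
for a finite positive measure $\rho$ on $(0,\infty)$.

Jacobi's product gives $\sum_l(-1)^le^{-sl^2L^2}=\prod_{l\ge1}\tanh(slL^2/2)$. So the first sum in (16) increases with $L$ and lies in $(0,U(0))$. The second sum decreases strictly and is unbounded as $L\to0$. Thus $F$ increases strictly from $-\infty$ to $1/(2+2\cos\gamma)$, and it has a unique zero.

For $n=3$, the transforms (17) are $\frac{\pi}{\sqrt3}(2\cosh\frac{\pi\xi}3\mp1)^{-1}$. Poisson summation in (16) then gives
$$F(L)=-\frac{\pi}{\sqrt3\,L}\,F\!\left(\frac{\pi^2}{3L}\right).$$
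Hence $F(\pi/\sqrt3)=0$.

*Step 2: proof of (i).* We use the Beurling-Selberg minorant of Carneiro, Littmann and Vaaler [14, Theorems 2 and 4]. For each $c>0$ there is a real integrable function $B(y)\le e^{-cy^2}$ such that $\int B(y)e^{2\pi i\xi y}dy=0$ for $|\xi|\ge1$ and $\int B=\sum_le^{-c(l+1/2)^2}$.

Suppose that the $\theta_a$ are separated by at least $L$, and let $f_a$ be real. Multiply the inequality by $|\sum_af_ae^{2\pi i\theta_ay/L}|^2$ and integrate. With $s=\pi^2/(cL^2)$, Poisson summation gives
$$\sum_{a,b}f_af_be^{-s(\theta_a-\theta_b)^2}\ge\sum_l(-1)^le^{-sl^2L^2}\sum_af_a^2.$$
By eq. (18), the same inequality holds with $U$ in place of the Gaussian. Also $\sum_bV(\theta_a-\theta_b)<\sum_lV(lL)$, because $V$ is positive, even and decreasing in $|\theta|$. If $\mu$ were admissible, taking $f_a=\sigma_a\mu_a$ and $L=L_n$ would give
$$0\le\sum_b\mu_bH_\mu(-k_b)=\sum_{a,b}\mu_a\mu_b\,[V-\sigma_a\sigma_bU](\theta_a-\theta_b)<-F(L_n)\sum_a\mu_a^2=0.$$
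So no admissible $\mu$ exists, and Theorem 1 proves (i).

*Step 3: the infinite alternating chain.* Fix $0<L<L_n$, put $\zeta=-e^{-L}$, and let $G(z)=\sum_{l\in\mathbb Z}h(z\zeta^l)$. This is an elliptic function on $\mathbb C^*/\zeta^{\mathbb Z}$ with two simple poles, at $e^{\pm i\gamma}$, and $G(1/z)=G(z)$. Its critical points are therefore the fixed points of $z\mapsto1/z$. On the circle $\mathbb R^*/\zeta^{\mathbb Z}$ these are $\pm1$. Now
$$G(1)=\sum_l(-1)^lU(lL)+\sum_lV(lL)>0,\qquad G(-1)=-F(L)>0.$$
Hence $G>0$ on $\mathbb R^*$.

To truncate the chain we need a weighted version of this fact. Put
$$\tilde h(y)=h(\zeta y)+2\cosh L\;h(y)+h(y/\zeta).$$
The linear terms cancel, so $\tilde h(y)=\tilde h(1/y)\sim Cy^2$ as $y\to0$, with $C>0$. We claim that
$$S_r(z):=\sum_{l\in\mathbb Z}r^l\,\tilde h(z\zeta^l)\in(0,+\infty]\qquad(r>0,\ z\in\mathbb R^*). \tag{19}$$
Since $S_r(z)=S_{1/r}(1/z)$, we may assume $r\le1$. For $r=1$ the sum is $(2+2\cosh L)G(z)$. For $r\le\zeta^2$ it diverges to $+\infty$.

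For the remaining values of $r$, let $\Theta(y)=\prod_{l\ge0}(1-y\zeta^l)(1-\zeta^{l+1}/y)$. Kronecker's formula [15] states that
$$\sum_{l\in\mathbb Z}\frac{r^l}{1-y\zeta^l}=C_0\frac{\Theta(yr)}{\Theta(y)\Theta(r)},\qquad C_0=\prod_{l\ge1}(1-\zeta^l)^2,\qquad|\zeta|<r<1.$$
Since $\mathrm{Im}\,(1-e^{i\gamma}z)^{-1}=h(z)\sin\gamma$, we obtain
$$S_r(z)=\frac{C_0\,(r+r^{-1}+2\cosh L)}{\Theta(r)\sin\gamma}\;\mathrm{Im}\frac{\Theta(e^{i\gamma}zr)}{\Theta(e^{i\gamma}z)}.$$
Because $\zeta<0$, we have $\Theta(r)>0$ on $\zeta^2<r<1$, and the identity extends to this interval by analyticity. Logarithmic differentiation of the product shows that the last quotient has argument $\sin\gamma\int_r^1G(zs)\,ds/s$. This number is positive, and it is less than
$$\sin\gamma\int_{\zeta^2}^1G(zs)\frac{ds}s=2\hat V(0)\sin\gamma=\pi-2\gamma.$$
This proves (19).

*Step 4: finite chains.* We show that, for some integer $M$,
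$$\sum_{|l|\le M^2}e^{-l^2/M}\,\tilde h(z\zeta^l)\ge0\qquad\text{for all }z\in\mathbb R^*. \tag{20}$$
Suppose instead that the sum is negative at some $z_M$ for every $M$. Some term, say $l=l_M$, is then negative. Since $\tilde h>0$ near $0$ and $\infty$, the points $y_M=z_M\zeta^{l_M}$ lie in a fixed compact subset of $\mathbb R^*$. Along a subsequence, $y_M\to y$ and $r_M=e^{-2l_M/M}\to r\in[0,\infty]$. Dividing by $e^{-l_M^2/M}$ gives
$$\sum_{|l_M+j|\le M^2}r_M^{\,j}\,e^{-j^2/M}\,\tilde h(y_M\zeta^j)<0.$$
There is a fixed $J$ such that $\tilde h(y_M\zeta^j)>0$ and $\tilde h(y\zeta^j)>0$ for $|j|>J$.

If $0<r<\infty$, then $l_M=O(M)$, so every $j$ eventually occurs. Fatou's lemma gives $S_r(y)\le0$, contrary to (19). If $r=\infty$, then $l_M<0$, so the term $j=J+1$ occurs. It is of order $r_M^{J+1}$ and outweighs all terms with $|j|\le J$, which is again a contradiction. The case $r=0$ is symmetric.

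This proves (20). After rescaling $z$ and adding zero weights, the chain (15) with spacing $L$ has an admissible $\mu$ for every $N\ge2M^2+3$.

*Step 5: the singularity is symmetric.* Fix such an $N$. The spacings $L'\ge L$ for which the chain (15) has an admissible $\mu$ form a closed set, as one sees by normalizing $\sum\mu_a=1$. By Step 2 this set has a maximum $L_*<L_n$. Take an admissible $\mu$ at $L_*$, and let $z_1,\dots,z_d$ be the distinct zeros of $H_\mu$ in $\mathbb R^*$.

No vector $\mu'$ with positive entries can satisfy both eq. (12) and $H_{\mu'}(z_i)>0$ for all $i$. Otherwise, for small $\varepsilon>0$, the function $(z+1/z)^2H_{\mu+\varepsilon\mu'}(z)$ would be strictly positive on the real projective line. We could then increase the spacing slightly and restore eq. (12) by a small change of the positive weights. This would contradict the maximality of $L_*$.

By Motzkin's transposition theorem, there are numbers $\nu_i\ge0$ and $\varrho_a\ge0$, not all zero, and real numbers $c_1,c_2$, such that
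$$Y(\kappa)=\sum_{i=1}^d\nu_ih(z_i/\kappa)+c_1\kappa+c_2/\kappa\qquad\text{satisfies}\qquad Y(k_a)=-\varrho_a.$$
We have $Y(\kappa)+Y(-\kappa)=2\sum_i\nu_iV(\ln|z_i/\kappa|)\ge0$. It follows that $Y\not\equiv0$ and that $Y(k_a)\le0\le Y(-k_a)$.

The charges alternate, so $Y$ weakly alternates in sign at $N$ points of each half-axis. It therefore has at least $N-1$ zeros on each half-axis, counted with multiplicity. (Perturb $Y$ so that it alternates strictly, and apply Hurwitz's theorem.) The numerator of $Y$ has degree at most $2d+2$. Hence $d\ge N-2$.

The nonnegative polynomial $H_\mu|D|^2$ has degree $2N-2$ and is divisible by $z^2\prod_i(z-z_i)^2$. So it equals $P^2$ for a *real* polynomial $P$ of degree $N-1$. Then $|P(\beta_a)|=|P(\alpha_a)|$, and Theorem 1 gives $\tau_m=0$ at $\eta=0$. Finally, $k_{N+1-a}=(-1)^{N+1}/k_a$, which places the solution in the stated cases. ∎

For eq. (1), the gap $\pi/\sqrt3$ corresponds to a relative velocity of about $0.948$. As $n\to\infty$, $F$ converges pointwise to the nondecreasing function (14) with $\gamma=0$. With $Q=e^{-L}$, expanding in geometric series turns the limiting equation $F=0$ into
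$$\sum_{l\ge1}\frac{lQ^l}{1-(-Q)^l}=\frac18.$$
Its unique root in $(0,1)$ is Halphen's constant $1/9.28902\ldots$, known from rational approximation of the exponential function [16]. Hence $L_n\to\ln9.28902\ldots$ as $n\to\infty$.

In summary, the Jia-Lou equation is the first member of an infinite family of integrable nonlocal KG systems. The family has smooth solutions with arbitrarily many kinks under each of the three nonlocalities. The singularities of these solutions are parametrized by factorizations of nonnegative rational functions, and the rapidity gap $L_n$ excludes them for every number of kinks. For the principal equation of [5], the value $\pi/\sqrt3$ is optimal under both nonlocalities that admit kinks.

Some questions are not settled here. In Case 4 with $\epsilon=1$ we have proved that the gap is sufficient, but not that it is optimal. We have not treated breathers, which correspond to complex $k_a$, or the models B–D of [5].
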